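\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\I}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[]{Fractional truncated Laplacians:\\ H\"older estimates and Liouville theorems\\ beyond the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birindelli, Galise and Topp found the exact range of exponents for which the Lane--Emden equations driven by fractional truncated Laplacians have no positive supersolutions. We prove that, for solutions, nonexistence holds in a strictly larger range, with one family of cases left open. The gain is explicit for the maximal operator along one line, and the range reaches the Sobolev exponent in the local limit.\\
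The proofs rest on two further results. The first is an interior H\"older estimate for these operators, valid exactly when $k=N$ or $s>\frac12$. The second is the sharp Gidas--Spruck theorem for the local truncated Laplacian, with no symmetry assumption.
\end{abstract}

\maketitle

\section{Introduction}

The equation $\Delta u+u^p=0$ in $\R^N$ has two thresholds. Positive supersolutions exist when $p>\frac N{N-2}$, whereas, by the theorem of Gidas and Spruck \cite{GS}, positive solutions exist only when $p\ge\frac{N+2}{N-2}$. The first threshold is found with the maximum principle and is known for many degenerate operators. The usual ways to the second are integration by parts and the Kelvin transform. Here we study the second threshold for operators that allow neither.

We recall the two families introduced by Birindelli, Galise and Topp in \cite{BGT}. Let $N\ge2$, $1\le k\le N$, $s\in(0,1)$, and let $\mathcal V_k$ be the set of orthonormal frames $V=\{\xi_i\}_{i=1}^k$ in $\R^N$. With $C_{k,s}=s4^s\pi^{-k/2}\Gamma(\frac k2+s)/\Gamma(1-s)$, the first family is
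\[
\I_k^+u=\sup_{V\in\mathcal V_k}\sum_{i=1}^k\I_{\xi_i}u,\qquad
\I_\xi u(x)=C_{1,s}\int_0^{\infty}\frac{u(x+\tau\xi)+u(x-\tau\xi)-2u(x)}{\tau^{1+2s}}\,d\tau .
\]
Writing $V\tau=\sum_i\tau_i\xi_i$, the second is, for $k<N$,
\[
\JJ_k^+u=\sup_{V\in\mathcal V_k}\JJ_Vu,\qquad
\JJ_Vu(x)=\frac{C_{k,s}}2\int_{\R^k}\frac{u(x+V\tau)+u(x-V\tau)-2u(x)}{|\tau|^{k+2s}}\,d\tau .
\]
The minimal operators $\I_k^-,\JJ_k^-$ are the corresponding infima, and $\JJ_1^\pm=\I_1^\pm$. As $s\to1^-$ both families tend to the truncated Laplacians $\PP_k^\pm$, the sums of the $k$ largest and of the $k$ smallest eigenvalues of the Hessian.

Our subject is the equation
\begin{equation}\label{LE}
\I u+u^p=0,\quad u\ge0\qquad\text{in }\R^N,
\end{equation}
where $p>0$ and $\I$ is one of these operators. The Liouville theorems \cite[Theorems 4.2, 4.10 and 5.3]{BGT} state that \eqref{LE} has a nontrivial viscosity \emph{supersolution} if and only if $p>p_c(\I)$, where
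\begin{equation}\label{pc}
p_c(\I_k^+)=1+\frac{2s}{\bar\gamma},\qquad p_c(\I_N^-)=1+\frac{2s}{\tilde\gamma},\qquad p_c(\JJ_k^+)=\frac k{k-2s}.
\end{equation}
Here $k>2s$, and $\bar\gamma\in(0,1)$ and $\tilde\gamma>0$ are the exponents for which $\I_k^+|x|^{-\bar\gamma}=0$ and $\I_N^-|x|^{-\tilde\gamma}=0$ away from the origin. The other operators have no critical exponent \cite[Theorems 4.1, 4.7 and 5.4]{BGT}. Galise and Ishii \cite{GI} later studied supersolutions in a half-space. To our knowledge, no nonexistence result for \eqref{LE} is known for any $p>p_c$.

We impose the growth condition of \cite{GI}, which makes the tails of the integrals converge:
\[
\Sp=\{u\in C(\R^N):\ |u(x)|\le C(1+|x|)^\beta\text{ for some }C>0,\ \beta<2s\}.
\]
No symmetry or decay is assumed. Set
\[
p^*(\I)=\inf\{p>0:\ \eqref{LE}\text{ has a nontrivial viscosity \emph{solution} in }\Sp\},\qquad\inf\emptyset=+\infty.
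\]
Our main result, Theorems \ref{teoLE} and \ref{teoJ}, is that
\begin{equation}\label{main}
p^*(\I)>p_c(\I)
\end{equation}
for every operator in \eqref{pc}, except possibly $\I_k^+$ with $1<k<N$ and $s\le\frac12$.

We also estimate the gain. For $k=1$ and $s<\frac12$ we obtain
\begin{equation}\label{explicit}
p_c(\I_1^+)=\frac1{1-2s}<\frac{1+\kappa_s}{1-\kappa_s}\le p^*(\I_1^+)\le\frac{1+2s}{1-2s},\qquad\kappa_s=\sqrt{1-\pi s\cot\pi s}.
\end{equation}
For instance, when $s=\frac14$ we have $p_c=2$ and $2.72<p^*\le3$. In the local limit we reach the Sobolev exponent: for $N\ge3$ and $3\le k<N$, Theorem \ref{teolimit} gives
\[
\liminf_{s\to1^-}p^*(\I_N^-)\ge\frac{N+2}{N-2},\qquad\lim_{s\to1^-}p^*(\JJ_k^+)=\frac{k+2}{k-2},
\]
while $p_c$ tends to $\frac N{N-2}$ and $\frac k{k-2}$ respectively. We do not determine $p^*$ for fixed $s$, and we do not know whether \eqref{main} holds in the excluded case.

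\medskip
The first obstacle to \eqref{main} is the lack of elliptic estimates for these operators, which is pointed out in \cite{GI}. H\"older estimates are known for linear operators with singular kernels \cite{BC,RS}, for the Dirichlet problem when $k=1$ and $s>\frac12$ \cite{BGS}, and for some related Isaacs operators \cite{BGSi}. In Theorem \ref{teoH} we prove interior estimates for $\I_N^\pm$ for every $s$. For $k<N$ and $s>\frac12$ we prove them with the optimal exponent $2s-1$. In the remaining cases they are false. We also show that the bounded, uniformly continuous solutions of $\I_k^\pm u=0$ in $\R^N$ are all constant if and only if $k=N$ or $s\ge\frac12$. For supersolutions of $\I_k^+u=0$, the Liouville property requires $k=1$ and $s\ge\frac12$ \cite[Theorem 4.1]{BGT}.

The estimates are proved by doubling the variables, as in Ishii--Lions \cite{IL} and Barles--Chasseigne--Imbert \cite{BCI}. The difficulty is that the kernel may give no mass to directions near the line joining the two points. For $s>\frac12$ we use the reflection coupling of \cite{LR}, but with a tilted mirror. For $k=N$ we sum the maximum inequality over a long cycle of pairs of points, an idea borrowed from cyclical monotonicity in optimal transport.

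\medskip
The second obstacle is the limit equation
\begin{equation}\label{LEloc}
\PP_k^+(D^2u)+u^p=0,\quad u\ge0\qquad\text{in }\R^N .
\end{equation}
Birindelli, Galise and Leoni \cite{BGL} excluded positive supersolutions for $p\le\frac k{k-2}$, and positive \emph{radial} solutions for $p<\frac{k+2}{k-2}$. Theorem \ref{teoloc} removes the radial symmetry. (The analogous gap for $k$-Hessian equations was recently closed in \cite{DFGQ}.) We compare the gradient of $u$ with that of a radial solution in a slightly larger, noninteger dimension. Such comparisons go back to Kr\"oger \cite{K} and Bakry--Qian \cite{BQ} for eigenfunctions, and two-point versions appear in Andrews--Xiong \cite{AX}. For the Laplacian, a proof of the Gidas--Spruck theorem by pointwise gradient estimates is due to Lu \cite{Lu}.

\medskip
Section \ref{secpre} collects the facts on viscosity solutions that we need, and Section \ref{secH} contains the H\"older estimates. Sections \ref{secI}, \ref{secJ} and \ref{secP} give the Liouville theorems for $\I_k^\pm$, $\JJ_k^+$ and $\PP_k^+$ respectively. The limit $s\to1^-$ is taken in the Appendix.

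\section{Preliminaries on viscosity solutions}\label{secpre}

We write $\LL_V$ for $\sum_i\I_{\xi_i}$ or for $\JJ_V$, according to the family. Its parts over $|\tau|<\delta$ and $|\tau|\ge\delta$ are denoted by $\LL_{V,\delta}$ and $\LL_V^\delta$. We call $\I=\sup_V\LL_V$ a maximal operator. The minimal operators reduce to these by changing $u$ into $-u$.

\begin{defi}[\cite{BI,BGT}]
Let $\I$ be maximal and let $f$ be continuous. A function $u\in\Sp$ satisfies $\I u\ge f$ in an open set $\Omega$ if
\[
\sup_{V}\{\LL_{V,\delta}\varphi(x)+\LL_V^\delta u(x)\}\ge f(x)
\]
whenever $x\in\Omega$, $\varphi\in C^2(\overline B_\delta(x))$ and $x$ maximizes $u-\varphi$ on $\overline B_\delta(x)$. For $\I u\le f$ one uses minimum points and reverses the inequality.
\end{defi}

We use the standard stability property \cite{BI}. If $\I u_j=f_j$, if $u_j\to u$ and $f_j\to f$ locally uniformly, and if $|u_j|\le C(1+|x|)^\beta$ with fixed $C$ and $\beta<2s$, then $\I u=f$. It holds here because $\LL_V^\delta u_j(x_j)\to\LL_V^\delta u(x)$ uniformly in $V$ when $x_j\to x$.

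As in \cite{CS}, the operators can be evaluated directly at contact points.

\begin{lema}\label{eval}
Let $\I$ be maximal and $u\in\Sp$.
\begin{itemize}
\item[(a)] If $\I u\ge f$ near $x$ and a $C^2$ function touches $u$ from above at $x$, then $\LL_Vu(x)\ge f(x)$ for some $V$.
\item[(b)] If $\I u\le f$ near $y$ and a $C^2$ function touches $u$ from below at $y$, then $\LL_Wu(y)\le f(y)$ for every $W$.
\end{itemize}
The integrals in these inequalities converge absolutely.
\end{lema}

\begin{proof}
In (a), $\LL_{V,\delta}\varphi(x)\to0$ uniformly in $V$ as $\delta\to0$. So there are $\delta_j\to0$ and $V_j\to V$ with $\LL_{V_j}^{\delta_j}u(x)\ge f(x)-o(1)$. The second differences of $u$ at $x$ are at most $C\min\{|\tau|^2,|\tau|^\beta\}$. Fatou's lemma and the continuity of $u$ give $\LL_Vu(x)\ge f(x)$. In particular, the negative parts of the integrands are integrable too. The proof of (b) is the same, with $W$ fixed.
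\end{proof}

By (b), an entire supersolution of $\I u=0$ that attains its minimum is constant when $\I$ is maximal. This strong minimum principle also holds for $\I_N^-$, by \cite[Proposition 2.2]{BGT}.

The next lemma replaces a maximum point, which a solution need not have.

\begin{lema}\label{norm}
Let $p>1$ and suppose that \eqref{LE} has a nontrivial solution $u\in\Sp$. Then there are $\beta\in(0,2s)$, numbers $\ell_j\to0^+$, solutions $u_j$ of \eqref{LE} and smooth functions $\varphi_j$ such that
\[
u_j(0)=\varphi_j(0)=1,\qquad u_j\le\varphi_j\le(1+\ell_j|x|)^\beta,\qquad\|D^2\varphi_j\|_\infty\to0 .
\]
\end{lema}

\begin{proof}
We may assume $u(0)>0$. Choose $\beta\in(0,2s)$ so that $u/w\to0$ at infinity, where $w=(1+|x|^2)^{\beta/2}$. Let $x_j$ maximize $u(x)/w(x/j)$. Put $M_j=u(x_j)\ge u(0)$ and $\ell_j=M_j^{-(p-1)/(2s)}/j$. Then take
\[
u_j(x)=\frac{u(x_j+j\ell_jx)}{M_j},\qquad\varphi_j(x)=\frac{w(x_j/j+\ell_jx)}{w(x_j/j)} .
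\]
The conclusions follow from $w\ge1$, $w(a+b)\le w(a)(1+|b|)^\beta$ and the boundedness of $D^2w$.
\end{proof}

We close the section with three identities. Let $\Delta^s=-(-\Delta)^s$, and let $\pi_V$ be the projection onto the span of $V$. For a unit vector $\nu$ and a function $g$ of one variable,
\begin{equation}\label{oneD}
\LL_V[g(\langle\cdot,\nu\rangle)](x)=\mu_V(\nu)\,\Delta^sg(\langle x,\nu\rangle),
\end{equation}
where $\mu_V(\nu)=\sum_i|\langle\xi_i,\nu\rangle|^{2s}$ for the first family and $\mu_V(\nu)=|\pi_V\nu|^{2s}$ for the second. In both cases $\mu_V(\nu)\ge|\pi_V\nu|^{2s}$. Next, for $a>0$ and $k>2s$, one has in $\R^k$ (see \cite{Lieb})
\begin{equation}\label{bubble}
\Delta^s(a^2+|y|^2)^{-\frac{k-2s}2}=-\Lambda\,a^{2s}(a^2+|y|^2)^{-\frac{k+2s}2},\qquad\Lambda=\Lambda(k,s)>0 .
\end{equation}
Finally, harmonic extension to the half-plane gives in $\R$
\begin{equation}\label{log}
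\Delta^{1/2}\log(a^2+t^2)=\frac{2a}{a^2+t^2}.
\end{equation}

\section{H\"older estimates for $\I_k^\pm$ and $\JJ_k^\pm$}\label{secH}

\begin{teo}\label{teoH}
Assume one of the following:
\begin{itemize}
\item[(i)] $\I=\I_N^\pm$, $s\in(0,1)$, $0<\alpha<1$ and $\alpha\le2s$;
\item[(ii)] $\I=\I_k^\pm$ or $\I=\JJ_k^\pm$, $s\in(\frac12,1)$ and $\alpha=2s-1$.
\end{itemize}
Let $u$ be continuous, with $|u|\le A(1+|x|)^\beta$ in $\R^N$ for some $\beta\in[0,2s)$, and let $-A\le\I u\le A$ in $B_1$. Then
\[
|u(x)-u(y)|\le CA|x-y|^\alpha\qquad\text{for }x,y\in B_{1/2},
\]
where $C$ depends only on $N,s,\alpha,\beta$.
\end{teo}

The proof studies the function
\[
\Phi(x,y)=u(x)-u(y)-\phi(x-y)-\psi(x).
\]
The next two lemmas share the following setting. The operator $\I$ is maximal, $u\in\Sp$ and $\psi\in\Sp\cap C^2$. The function $\Phi$ attains its maximum over $\R^{2N}$ at $(x,y)$, with $z=x-y\ne0$, and $\phi$ is $C^2$ near $z$. Finally, $-K\le\I u\le K$ near $x$ and near $y$. We put $r=|z|$ and $\hat z=z/r$. By Lemma \ref{eval} there is a frame $V=\{\xi_i\}$ such that
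\begin{equation}\label{VW}
\LL_Vu(x)-\LL_Wu(y)\ge-2K\qquad\text{for all }W\in\mathcal V_k .
\end{equation}

\begin{lema}\label{cycle}
If $\I=\I_N^+$ and $\phi=M|\cdot|^\alpha$ with $M>0$ and $0<\alpha<1$, then
\[
Mr^{\alpha-2s}\le C(N,s,\alpha)\,(2K+\I\psi(x)).
\]
\end{lema}

\begin{proof}
Let $D_i(\tau)=\Phi(x,y)-\Phi(x+\tau\xi_i,y+\tau\xi_i)\ge0$. The function $\phi$ cancels in $D_i$, so \eqref{VW} with $W=V$ gives
\begin{equation}\label{defect}
C_{1,s}\sum_{i=1}^N\int_\R\frac{D_i(\tau)}{|\tau|^{1+2s}}\,d\tau\le2K+\I\psi(x).
\end{equation}
Since $V$ is a basis, after relabelling and a change of sign we have $h:=\langle z,\xi_1\rangle\in[r/\sqrt N,r]$. Let $c=1-(1-\frac1N)^{\alpha/2}$, and fix an integer $m\ge1$ with $cm-m^\alpha\ge1$.

For $t\in(0,h)$ and $j=0,\dots,m$ set $x_j=x+(t+jh)\xi_1$ and $y_j=y+(t+jh)\xi_1$. By maximality,
\[
\sum_{j=0}^{m-1}\Phi(x_j,y_{j+1})+\Phi(x_m,y_0)\le(m+1)\Phi(x,y)=\sum_{j=0}^m\big[\Phi(x_j,y_j)+D_1(t+jh)\big].
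\]
The terms containing $u$ and $\psi$ are the same on both sides. Hence
\[
\sum_{j=0}^mD_1(t+jh)\ge M\big[(m+1)r^\alpha-m|z-h\xi_1|^\alpha-|z+mh\xi_1|^\alpha\big].
\]
Now $|z-h\xi_1|^\alpha\le(1-c)r^\alpha$ and $|z+mh\xi_1|^\alpha\le(1+m^\alpha)r^\alpha$, so the right-hand side is at least $Mr^\alpha$. Averaging in $t$, we get
\[
Mr^\alpha\le\frac1h\int_0^{(m+1)h}D_1\,d\tau\le(m+1)^{1+2s}r^{2s}\int_0^\infty\frac{D_1(\tau)}{\tau^{1+2s}}\,d\tau ,
\]
and \eqref{defect} ends the proof.
\end{proof}

When $k<N$ the frame $V$ may be orthogonal to $z$. Reflection across $z^\perp$ then gives no information, so we tilt the mirror.

\begin{lema}\label{mirror}
Let $\phi\in\Sp$, $\theta\in(0,\frac\pi2)$ and $\lambda>0$. Suppose that $\I_\nu\phi(z)\le-\lambda$ for every unit vector $\nu$ making an angle at most $\theta$ with $z$. Then
\[
(2\sin\theta)^{2s}\lambda\le2K+\I\psi(x).
\]
\end{lema}

\begin{proof}
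One of these vectors $\nu$ satisfies $|\pi_V\nu|\ge\sin\theta$. Indeed, if $\hat z$ does not, write $\hat z=a\sin\theta'+b\cos\theta'$ with $0\le\theta'<\theta$, where $a$ is a unit vector in the span of $V$ and $b$ is a unit vector orthogonal to that span. Then take $\nu=a\sin\theta+b\cos\theta$.

Let $Oh=h-2\langle h,\nu\rangle\nu$. The inequality $\Phi(x+h,y+Oh)\le\Phi(x,y)$ reads
\[
[u(x+h)-u(x)]-[u(y+Oh)-u(y)]\le[\phi(z+2\langle h,\nu\rangle\nu)-\phi(z)]+[\psi(x+h)-\psi(x)].
\]
Add the same inequality for $-h$ and integrate against the kernel of $\LL_V$. Since $OV\in\mathcal V_k$, \eqref{VW} and \eqref{oneD} yield
\[
-2K\le\LL_Vu(x)-\LL_{OV}u(y)\le2^{2s}\mu_V(\nu)\,\I_\nu\phi(z)+\LL_V\psi(x)\le-(2\sin\theta)^{2s}\lambda+\I\psi(x).\qedhere
\]
\end{proof}

For $0<\gamma<2s$ one has $\Delta^s|t|^\gamma=\hat c(\gamma)|t|^{\gamma-2s}$ in $\R\setminus\{0\}$. If $s>\frac12$, then $\hat c(2s-1)=0$ and $\hat c>0$ on $(2s-1,2s)$; see \cite[Lemma 3.6]{BGT}. We now estimate the effect of the tilt on $v_\gamma(z)=|z|^\gamma$.

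\begin{lema}\label{power}
If $0<\gamma<2s$ and the unit vector $\nu$ makes an angle $\vartheta\le\frac\pi4$ with $z\neq0$, then
\[
\big|\I_\nu v_\gamma(z)-\hat c(\gamma)|z|^{\gamma-2s}\big|\le C(s,\gamma)\,\vartheta^\gamma|z|^{\gamma-2s}.
\]
\end{lema}

\begin{proof}
By homogeneity we take $|z|=1$. Let $g(t)=(\sin^2\vartheta+t^2)^{\gamma/2}-|t|^\gamma$. Then
\[
\I_\nu v_\gamma(z)=\hat c(\gamma)(\cos\vartheta)^{\gamma-2s}+\Delta^sg(\cos\vartheta).
\]
The claim follows because $0\le g\le\vartheta^\gamma$ in $\R$ and $|g''|\le C\vartheta^2$ in $[\frac14,2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoH}]
We may assume that $\I$ is maximal. Multiplying $u$ by a compactly supported cut-off equal to $1$ in $B_2$ changes each $\LL_Vu$ in $B_1$ by at most $CA$. So we may also assume that $|u|\le1$ in $\R^N$ and $-1\le\I u\le1$ in $B_1$.

Fix a smooth $\psi\ge0$ with $\psi=0$ in $B_{1/2}$ and $\psi=2$ outside $B_{3/4}$. Take
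\[
\phi=Mv_\alpha\quad\text{in case (i)},\qquad\phi=M\Big(v_\alpha-\tfrac12\min\{v_{9\alpha/8},1\}\Big)\quad\text{in case (ii)}.
\]
In both cases $\frac M2v_\alpha\le\phi\le Mv_\alpha$. It suffices to show that $\Phi\le0$ for a large $M$ independent of $u$. If $\sup\Phi>0$, the supremum is attained at a point with $x\in B_{3/4}$ and $0<r\le(4/M)^{1/\alpha}$. For large $M$, therefore, $r$ is small and $y\in B_1$.

In case (i), Lemma \ref{cycle} gives $M\le Cr^{2s-\alpha}\le C$.

In case (ii), let $\theta=r^{1/4}$ and write $\min\{v_{9\alpha/8},1\}=v_{9\alpha/8}-(v_{9\alpha/8}-1)_+$. The last function vanishes in $B_1$, and $2s-1<9\alpha/8<2s$. For $\nu$ within an angle $\theta$ of $z$, and $r$ small, Lemma \ref{power} gives
\[
\I_\nu\phi(z)\le M\big(Cr^{\frac\alpha4-1}-2c\,r^{\frac\alpha8-1}+C\big)\le-cMr^{\frac\alpha8-1}
\]
with $c>0$. By Lemma \ref{mirror}, $Mr^{\frac s2+\frac\alpha8-1}\le C$. The exponent is negative, so again $M\le C$.

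Thus $\Phi\le0$ once $M$ is large enough.
\end{proof}

\begin{remark}\label{sharp}
For $k<N$ the theorem is sharp. By \eqref{oneD}, if $\Delta^sg\le0$ in $\R$, then $u=g(x_N)$ solves $\I_k^+u=\JJ_k^+u=0$, the supremum being attained at frames orthogonal to $e_N$.
\begin{itemize}
\item For $s>\frac12$ take $g=-|t|^{2s-1}$. On $\{x_N=0\}$ no test function touches $u$ from below, and frames orthogonal to $e_N$ give the subsolution inequality. So the exponent $2s-1$ is optimal.
\item For $s<\frac12$ take $g=(1+t^2/\eps^2)^{s-1/2}$, and for $s=\frac12$ take $g=\log(\eps^2+t^2)/\log\eps$; see \eqref{bubble} and \eqref{log}. As $\eps\to0$ these solutions obey a uniform growth bound but are not equicontinuous.
\end{itemize}
\end{remark}

\section{Liouville-type results for solutions of $\I_k^\pm$}\label{secI}

\subsection{Liouville results for harmonic functions}

\begin{teo}\label{teoharm}
Consider the equation $\I u=0$ in $\R^N$.
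\begin{itemize}
\item[(i)] Let $\I=\I_N^\pm$ with $s\in(0,1)$, or $\I\in\{\I_k^+,\JJ_k^+\}$ with $s>\frac12$. Then every solution $u\in\Sp$ that is bounded from below is constant.
\item[(ii)] Let $\I\in\{\I_k^\pm,\JJ_k^\pm\}$. All bounded, uniformly continuous solutions are constant if and only if $k=N$ or $s\ge\frac12$.
\end{itemize}
\end{teo}

\begin{proof}
(i) If $u$ is bounded, apply Theorem \ref{teoH} to $u(R\,\cdot)$ and let $R\to\infty$. Suppose then that $u\ge0$ is unbounded. Put $S(R)=\max_{\overline B_R}u$ and fix $\beta\in(0,2s)$ with $S(R)R^{-\beta}\to0$. Let $R_j$ maximize $S(R)R^{-\beta}$ on $[j,\infty)$. The solutions $u_j=u(R_j\,\cdot)/S(R_j)$ satisfy
\[
0\le u_j\le(1+|x|)^\beta,\qquad\max_{\overline B_1}u_j=1,\qquad u_j(0)\to0 .
\]
By Theorem \ref{teoH} and stability, a subsequence converges to a nonnegative, nonconstant solution that vanishes at $0$. This contradicts the strong minimum principle.

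(ii) We may assume that $\I$ is maximal. By (i) and Remark \ref{sharp}, only the case $s=\frac12$ is left. Given $\eps>0$, after a dilation we have $|u(x)-u(y)|\le\eps$ for $|x-y|\le4$. For $\delta,\eta>0$ consider $\Phi$ with
\[
\phi(z)=\delta\big[2\log(1+|z|^2)-\log(1+|z|^2/9)\big],\qquad\psi(x)=\eta(1+|x|^2)^{1/4}.
\]
If $\sup\Phi>\eps$, the supremum is attained with $z$ in the compact set
\[
Z_\delta=\{z:\ |z|\ge4,\ \delta\log(1+|z|^2)\le\operatorname{osc}u\}.
\]
On this set \eqref{log} gives
\[
\I_{\hat z}\phi(z)=\delta\,\frac{30-2|z|^2}{(1+|z|^2)(9+|z|^2)}<0 .
\]
Since $\I_\nu\phi(z)$ is continuous in $(\nu,z)$, Lemma \ref{mirror} applies with $K=0$ and with $\theta,\lambda$ independent of $\eta$. It gives $2\lambda\sin\theta\le\I\psi(x)\le C\eta$, which is false for small $\eta$. Letting $\eta\to0$ and then $\delta\to0$ in $\Phi\le\eps$, we get $\operatorname{osc}u\le\eps$.
\end{proof}

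\subsection{Liouville-type theorem for $\I_k^+$ and $\I_N^-$ beyond the critical exponent}

\begin{teo}\label{teoLE}
Let $\I=\I_N^\pm$ with $s\in(0,1)$, or $\I=\I_k^+$ with $1<k<N$ and $s>\frac12$. Then $p^*(\I)>p_c(\I)$. That is, there is $\eps=\eps(N,k,s)>0$ such that $u\equiv0$ is the only solution of \eqref{LE} in $\Sp$ for
\[
0<p<p_c(\I)+\eps .
\]
Moreover, if $p^*(\I)$ is finite, then \eqref{LE} has a bounded positive solution for $p=p^*(\I)$.
\end{teo}

The case $k=1$ is treated in the next section. With Theorem \ref{teoH} at hand, the proof is a compactness argument of a classical type (see, e.g., \cite{PQS}).

\begin{lema}\label{bounded}
Let $\I$ and $s$ be as in Theorem \ref{teoH}, and let $p>1$. If \eqref{LE} has a nontrivial solution in $\Sp$, then it has one with $0\le u\le1=u(0)$.
\end{lema}

\begin{proof}
For large $j$, the solutions $u_j$ of Lemma \ref{norm} satisfy $0\le u_j\le(1+|x|)^\beta$, so the functions $u_j^p$ are locally uniformly bounded. Theorem \ref{teoH}, applied on each unit ball, gives a locally uniformly convergent subsequence. By stability, its limit is the required solution.
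\end{proof}

\begin{proof}[Proof of Theorem \ref{teoLE}]
Suppose that $p^*<\infty$. By \cite[Theorems 4.2 and 4.10]{BGT} there is no nontrivial supersolution for $0<p\le p_c$, so $p^*\ge p_c>1$. Take exponents $p_j\to p^*$ for which nontrivial solutions $u_j$ exist. By Lemma \ref{bounded} we may assume $0\le u_j\le1=u_j(0)$.

Then $-1\le\I u_j\le0$. By Theorem \ref{teoH}, a subsequence converges locally uniformly to a solution with exponent $p^*$ and value $1$ at the origin. It is positive by the strong minimum principle. No such solution exists for $p=p_c$, so $p^*>p_c$.
\end{proof}

\section{On the operators $\JJ_k^+$ and $\I_1^+$}\label{secJ}

Here we include $k=1$ and allow $s\le\frac12$, where there is no H\"older estimate. We work instead with weak limits on a single $k$-plane.

\begin{teo}\label{teoJ}
Let $1\le k<N$ and $s\in(0,1)$ with $k>2s$. Then
\[
\frac k{k-2s}<p^*(\JJ_k^+)\le\frac{k+2s}{k-2s}.
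\]
For $k=1$, the inequalities \eqref{explicit} hold.
\end{teo}

Let $G(y)=c_{k,s}|y|^{2s-k}$, with $c_{k,s}=4^{-s}\pi^{-k/2}\Gamma(\frac k2-s)/\Gamma(s)$, be the fundamental solution of $(-\Delta)^s$ in $\R^k$. We write the points of $\R^N$ as $(y,y')\in\R^k\times\R^{N-k}$.

\begin{lema}\label{restr}
If $u\in\Sp$ is nonnegative and $\JJ_k^+u+u^p\le0$ in $\R^N$, then $v=u(\cdot,0)$ satisfies $v\ge G*v^p$ everywhere in $\R^k$.
\end{lema}

\begin{proof}
It suffices to prove that $v\ge w:=G*g$ for every $g\in C_c^\infty(\R^k)$ with $0\le g\le v^p$. The function $w$ is smooth, tends to $0$ at infinity and solves $\Delta^sw=-g$. If the claim fails, $v-w$ has a negative global minimum at some $y_0$.

The minimum points of $u(y,y')-w(y)+|y-y_0|^2+|y'|^2/\eps$ on $\overline B_1((y_0,0))$ converge to $(y_0,0)$ as $\eps\to0$. Apply the supersolution inequality at these points with $V=\{e_1,\dots,e_k\}$ and $\delta<\frac12$, and let $\eps\to0$. We obtain
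\[
C_{k,s}\int_{|\tau|\ge\delta}\frac{(v-w)(y_0+\tau)-(v-w)(y_0)}{|\tau|^{k+2s}}\,d\tau\le g(y_0)-v^p(y_0)+C\delta^{2-2s}\le C\delta^{2-2s}.
\]
The integrand is nonnegative. Letting $\delta\to0$, we find that $v-w$ is a negative constant. This is impossible, since $v\ge0$ and $w\to0$ at infinity.
\end{proof}

\begin{prop}\label{weak}
Let $p>1$ and suppose that \eqref{LE}, with $\I=\JJ_k^+$, has a nontrivial solution in $\Sp$. Then there is a measurable $v:\R^k\to[0,1]$ such that
\begin{equation}\label{three}
C_{k,s}\int_{\R^k}\frac{1-v}{|y|^{k+2s}}\,dy\le1,\qquad\int_{\R^k}Gv^p\,dy\le1,\qquad v\ge G*v^p\ \text{ a.e.}
\end{equation}
\end{prop}

\begin{proof}
Take $u_j,\varphi_j$ from Lemma \ref{norm}. By Lemma \ref{eval}(a), after rotating $u_j$ and $\varphi_j$, the function $v_j=u_j(\cdot,0)$ satisfies $\Delta^sv_j(0)\ge-1$. Its second differences at $0$ are bounded above by those of $\varphi_j$. Hence, for each $\delta>0$,
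\[
C_{k,s}\int_{|y|\ge\delta}\frac{1-v_j}{|y|^{k+2s}}\,dy\le1+C\delta^{2-2s}\|D^2\varphi_j\|_\infty .
\]
Since $0\le v_j\le(1+\ell_j|y|)^\beta$, a subsequence converges weakly-$*$ in $L^\infty$ on every ball to some $v$ with $0\le v\le1$. The same bound controls the tails of the integrals. Letting $j\to\infty$ and then $\delta\to0$ gives the first inequality.

By Lemma \ref{restr}, $\int Gv_j^p\le v_j(0)=1$, and $\int(G*\zeta)v_j^p\le\int\zeta v_j$ for $0\le\zeta\in C_c(\R^k)$. The left-hand sides are convex in $v_j$. The other two inequalities follow from their weak lower semicontinuity on balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoJ}]
\textbf{1. The upper bound.} Let $u=(1+|x|^2)^{-(k-2s)/2}$. Let $d$ be the distance from the origin to the $k$-plane through $x$ spanned by $V$. By \eqref{bubble},
\[
\JJ_Vu(x)=-\Lambda(1+d^2)^s\,u(x)^{\frac{k+2s}{k-2s}}.
\]
This is largest when $d=0$, so a multiple of $u$ solves \eqref{LE} with $p=\frac{k+2s}{k-2s}$.

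\smallskip
\textbf{2. The strict lower bound.} By \cite[Theorems 4.2 and 5.3]{BGT}, a nontrivial solution requires $\eps:=p(k-2s)-k>0$. Suppose that one exists with $\eps\le1$, and let $v$ satisfy \eqref{three}. The positive constants below depend only on $k$ and $s$.

Choose $\delta$ with $C_{k,s}\int_{\delta<|y|<1}|y|^{-k-2s}dy=2$. The first inequality in \eqref{three} gives
\[
C_{k,s}\int_{\delta<|y|<1}v\,|y|^{-k-2s}\,dy\ge1,
\]
and so $\int_{B_1}v^p\ge c$. The third then gives $v\ge c|y|^{2s-k}$ a.e.\ outside $B_1$. Therefore
\[
m(R):=\int_{B_R}v^p\ge c\,\frac{1-R^{-\eps}}\eps\qquad\text{for }R>1 .
\]
The third inequality also gives $v\ge cR^{2s-k}m(R)$ a.e.\ in $B_R$. Raising this to the power $p$ and integrating, we get $m(R)^{p-1}\le CR^\eps$. For $R=e^{1/\eps}$ the two estimates yield $c/\eps\le m(R)\le C$. So $\eps$ is bounded below by a positive constant.

\smallskip
\textbf{3. The case $k=1$.} Let $v$ satisfy \eqref{three}. By convexity, the first two inequalities also hold for the even part of $v$. We write this even part as $w(t)$, with $t=|y|^{2s}$. They become
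\[
\int_0^\infty\frac{1-w}{t^2}\,dt\le X:=\frac s{C_{1,s}},\qquad\int_0^\infty w^p\,dt\le Y:=\frac s{c_{1,s}}.
\]
Euler's reflection formula gives $XY=\pi s\cot\pi s$.

For $a,t>0$, the function $w\mapsto w^p+pa^2t^{-2}(1-w)$ attains its minimum on $[0,1]$ at $w_a(t)=\min\{1,(a/t)^{2/(p-1)}\}$. We compute
\[
\int_0^\infty w_a^p\,dt=\frac{2pa}{p+1},\qquad\int_0^\infty\frac{1-w_a}{t^2}\,dt=\frac2{a(p+1)} .
\]
Hence $Y+pa^2X\ge\frac{4pa}{p+1}$. The choice $a^2=Y/(pX)$ gives $XY\ge\frac{4p}{(p+1)^2}$. This says that $\frac{p-1}{p+1}\ge\kappa_s$, that is, $p\ge\frac{1+\kappa_s}{1-\kappa_s}$.

It remains to check the strict inequality in \eqref{explicit}, which is equivalent to $\kappa_s>\frac s{1-s}$. The partial fraction expansion of the cotangent gives
\[
\frac{(1-s)^2}{s^2}\,\kappa_s^2=2\sum_{j\ge1}\frac{1-s}{j-s}\cdot\frac{1-s}{j+s}.
\]
Each term is strictly decreasing in $s$, and the left-hand side equals $1$ at $s=\frac12$. So it exceeds $1$ for $s<\frac12$.
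\end{proof}

\section{On the local operator $\PP_k^+$}\label{secP}

No growth condition is needed in this section.

\begin{teo}\label{teoloc}
Let $3\le k\le N$ and $p>1$. Equation \eqref{LEloc} has a nontrivial continuous viscosity solution if and only if $p\ge\frac{k+2}{k-2}$.
\end{teo}

Radial solutions for $p\ge\frac{k+2}{k-2}$ are constructed in \cite{BGL}, so only nonexistence has to be proved.

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Let $w_1,w_2$ be continuous, let $w_1(x)-w_2(y)-\phi(x-y)$ have a local maximum at $(x,y)$, and let $\phi$ be $C^2$ near $z=x-y$. Put $Z=D^2\phi(z)$. Then for each $\iota>0$ there are matrices $X,Y$ with $(D\phi(z),X)\in\overline J^{2,+}w_1(x)$, $(D\phi(z),Y)\in\overline J^{2,-}w_2(y)$ and
\begin{equation}\label{sums}
\langle Xa,a\rangle-\langle Yb,b\rangle\le\langle(Z+\iota Z^2)(a-b),a-b\rangle\qquad\text{for all }a,b\in\R^N .
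\end{equation}

\begin{lema}\label{Hloc}
If $u$ is continuous, $|u|\le1$ and $-1\le\PP_k^+(D^2u)\le1$ in $B_2$, then $[u]_{C^{1/2}(B_{1/2})}\le C(N)$.
\end{lema}

\begin{proof}
If a unit vector $\nu$ makes an angle $\vartheta\le\frac\pi6$ with $z$, then
\begin{equation}\label{half}
\langle D^2v_{1/2}(z)\nu,\nu\rangle=\tfrac12\big(1-\tfrac32\cos^2\vartheta\big)|z|^{-3/2}\le-\tfrac1{16}|z|^{-3/2}.
\end{equation}
Take $\phi=Mv_{1/2}$ and $\psi$ as in the proof of Theorem \ref{teoH}. Suppose that $\Phi$ has a positive maximum on $\overline B_1\times\overline B_1$. For large $M$ it is interior and $0<|z|<1$.

Apply \eqref{sums} with $w_1=u-\psi$ and $w_2=u$. Let $V=\{\xi_i\}$ be a frame realizing $\PP_k^+(X+D^2\psi(x))\ge-1$. Choose $\nu$ and $O$ as in Lemma \ref{mirror}, with $\theta=\frac\pi6$. Sum \eqref{sums} over $a=\xi_i$, $b=O\xi_i$, and use $\PP_k^+(Y)\le1$. This gives
\[
-C\le4|\pi_V\nu|^2\langle Z\nu,\nu\rangle+4\iota\|Z\|^2\le-\frac M{16}+4\iota\|Z\|^2 .
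\]
Letting $\iota\to0$ gives $M\le16C$. So $\Phi\le0$ for larger $M$.
\end{proof}

From now on $1<p<\frac{k+2}{k-2}$. We fix a \emph{real} number $n>k$ with $p<\frac{n+2}{n-2}$, and let $U$ solve
\[
U''+\frac{n-1}\rho U'+|U|^{p-1}U=0,\qquad U(0)=1,\quad U'(0)=0 .
\]
The following facts are classical. We include the proof because $n$ need not be an integer.

\begin{lema}\label{ode}
The function $U$ has a first zero $R$. On $(0,R]$ one has $U'<0$ and $q:=U''/|U'|\ge-1/\rho$.
\end{lema}

\begin{proof}
Up to the first zero, $-U'=\rho^{1-n}\int_0^\rho t^{n-1}U^p\,dt$. This is positive, and hence at least $\rho U^p/n$. Therefore $U''-U'/\rho=-nU'/\rho-U^p\ge0$.

Suppose that $U>0$ on $(0,\infty)$. Integrating $-U'\ge\rho U^p/n$ gives $U\le C\rho^{-2/(p-1)}$. The function $\rho U'+(n-2)U$ is decreasing, and if it became negative $U$ would tend to $-\infty$. So $\rho|U'|\le(n-2)U$. Since $\frac4{p-1}>n-2$, the Pohozaev function
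\[
P=\rho^n\Big(\frac{U'^2}2+\frac{U^{p+1}}{p+1}\Big)+\frac{n-2}2\rho^{n-1}UU'
\]
tends to $0$ at infinity. But $P(0)=0$ and $P'=\big(\frac n{p+1}-\frac{n-2}2\big)\rho^{n-1}U^{p+1}>0$, a contradiction.
\end{proof}

Let $U^{-1}:[0,1]\to[0,R]$ be the inverse of $U$. The main step is the following gradient comparison.

\begin{prop}\label{grad}
Let $u$ solve \eqref{LEloc} with $0\le u\le1$, and put $u_\mu(x)=\mu u(\mu^{(p-1)/2}x)$. Then $U^{-1}(u_\mu)$ is $1$-Lipschitz for every $\mu\in(0,1)$.
\end{prop}

\begin{proof}
Fix $\mu_0\in(0,1)$. Put $\rho_0=U^{-1}(\mu_0)>0$, $K=\max_{[\rho_0,R]}|q|$ and $\omega(r)=r+\eps r^{1/4}$.

\smallskip
\textbf{1. There are no contact points.} We claim the following for all small $\eps>0$, depending only on $n,k,p,\mu_0$. If $v$ solves \eqref{LEloc} with $0\le v\le\mu_0$, and $h=U^{-1}(v)$, then $h(x)-h(y)-\omega(|x-y|)$ cannot attain a maximum equal to zero at a point with $x\ne y$.

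Suppose that it does. Put $r=|x-y|$, $e=(x-y)/r$, $\rho_2=h(x)$ and $\rho_1=h(y)$, so that $\rho_2-\rho_1=\omega(r)$. Below, $\omega$ and its derivatives are evaluated at $r$. Since $U$ is a decreasing $C^2$ diffeomorphism near $[\rho_0,R]$, the function $h$ is a viscosity solution of
\[
\PP_k^-\big(D^2h-q(h)Dh\otimes Dh\big)+q(h)=\frac{n-1}h .
\]
We thus obtain $X,Y$ satisfying \eqref{sums} and
\begin{align}
\PP_k^-\big(X-q(\rho_2)\omega'^2e\otimes e\big)+q(\rho_2)&\ge\frac{n-1}{\rho_2},\label{atx}\\
\PP_k^-\big(Y-q(\rho_1)\omega'^2e\otimes e\big)+q(\rho_1)&\le\frac{n-1}{\rho_1}.\label{aty}
\end{align}
Here $Z+\iota Z^2=A\,e\otimes e+B(\mathrm{Id}-e\otimes e)$, where $A\to\omega''$ and $B\to\omega'/r$ as $\iota\to0$. Note that $\omega'>1$, and set
\[
\eta=A+K(\omega'^2-1).
\]
Let $X'$ be the restriction of the quadratic form $X$ to $e^\perp$, and let $H$ be the sum of its $k-1$ smallest eigenvalues.

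Taking $a=e$ and $b=0$ in \eqref{sums} gives $\langle Xe,e\rangle\le A$. We bound $\PP_k^-$ in \eqref{atx} by the trace over $e$ and the first $k-1$ eigenvectors of $X'$, and get
\begin{equation}\label{Hlow}
H+\eta\ge\frac{n-1}{\rho_2}.
\end{equation}

Next let $\sigma=\rho_2/\rho_1$. Take $b=b'+\lambda e$ and $a=\sigma b'$ in \eqref{sums}, with $b'\perp e$ and $\lambda\in\R$. This shows that, on $e^\perp\oplus\R e$,
\[
Y-q(\rho_1)\omega'^2e\otimes e\ \ge\ \widetilde X\oplus\big(-q(\rho_1)-\eta\big),\qquad\widetilde X=\sigma^2X'-B(\sigma-1)^2\,\mathrm{Id}.
\]
The sum of the $k-1$ smallest eigenvalues of $\widetilde X$ is $\widetilde H=\sigma^2H-(k-1)B(\sigma-1)^2$. There are two possibilities for the $k$ smallest eigenvalues of the block matrix. If they include $-q(\rho_1)-\eta$, then \eqref{aty} gives $\widetilde H\le\frac{n-1}{\rho_1}+\eta$. Otherwise they are the $k$ smallest eigenvalues of $\widetilde X$. Then \eqref{aty}, Lemma \ref{ode} and $n>k$ give
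\[
\widetilde H\le\frac{k-1}k\Big(\frac{n-1}{\rho_1}-q(\rho_1)\Big)\le\frac{k-1}k\,\frac n{\rho_1}\le\frac{n-1}{\rho_1}.
\]
In both cases $\widetilde H\le\frac{n-1}{\rho_1}+\eta_+$. Multiply by $\rho_1^2$, insert \eqref{Hlow} and let $\iota\to0$. The result is
\begin{equation}\label{scalar}
(n-1)\omega-(k-1)\frac{\omega'\omega^2}r\le\rho_2^2\eta+\rho_1^2\eta_+,\qquad\eta=\omega''+K(\omega'^2-1).
\end{equation}

Put $T=\eps r^{-7/4}$. Then $\omega''=-\frac3{16}T$ and $\omega'\le\omega/r=1+Tr$. So both $\omega'^2-1$ and $\omega\omega'/r-1$ are at most $(1+Tr)^2-1\le2T\omega$. Since $\omega\le R$ and $\rho_1,\rho_2\in[\rho_0,R]$, \eqref{scalar} implies
\[
(n-k)\,\omega\le T(C_1\omega-c_1),\qquad C_1=4KR^2+2kR,\quad c_1=\tfrac3{16}\rho_0^2 .
\]
Hence $\omega>c_1/C_1$. As $r\le R$, we get $r\ge\omega-\eps R^{1/4}\ge c_1/(2C_1)$ for small $\eps$. But then $n-k\le C_1T\le C_1\eps(2C_1/c_1)^{7/4}$, which is false for small $\eps$. The claim is proved.

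\smallskip
\textbf{2. Sliding in $\mu$.} Fix such an $\eps$. For $0<\mu\le\mu_0$ let
\[
Q(\mu)=\sup_{x\ne y}\frac{U^{-1}(u_\mu(x))-U^{-1}(u_\mu(y))}{\omega(|x-y|)}
=\sup_{x\ne y}\frac{U^{-1}(\mu u(x))-U^{-1}(\mu u(y))}{\omega(\mu^{-(p-1)/2}|x-y|)} .
\]
By Lemma \ref{Hloc}, $u$ is uniformly $\frac12$-H\"older continuous in $\R^N$. By Lemma \ref{ode}, $U^{-1}$ is Lipschitz on $[0,\mu_0]$. So the last quotient is bounded in absolute value by
\begin{equation}\label{quot}
C\mu\,\eps^{-1}\min\{|x-y|^{1/4},|x-y|^{-1/4}\}.
\end{equation}
When $|x-y|$ ranges in a compact subset of $(0,\infty)$, these quotients are equicontinuous in $\mu$. Together with \eqref{quot}, this shows that $Q$ is continuous and that $Q(0^+)=0$.

Suppose that $Q(\mu)=1$ for some $\mu\le\mu_0$, and let $(x_j,y_j)$ be a maximizing sequence for the first quotient. By \eqref{quot}, $|x_j-y_j|$ stays in a compact subset of $(0,\infty)$. Along a subsequence, $x_j-y_j$ converges, and the solutions $u_\mu(\cdot+y_j)$ converge locally uniformly to a solution $v$ that violates Step 1. Therefore $Q(\mu_0)<1$. Letting $\eps\to0$ proves the statement for $\mu=\mu_0$.
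\end{proof}

\begin{proof}[Proof of Theorem \ref{teoloc}]
Suppose that $1<p<\frac{k+2}{k-2}$ and that $w$ is a solution with $w(0)>0$. We first reduce to a bounded solution, in the spirit of \cite{PQS}. Let $m=\frac2{p-1}$, and let $x_j$ maximize $w(x)(j-|x|)^m$ on $\overline B_j$. Put $M_j=w(x_j)$ and $d_j=M_j^{1/m}(j-|x_j|)\ge w(0)^{1/m}j$. The solutions $u_j(x)=w(x_j+M_j^{-1/m}x)/M_j$ satisfy $u_j(0)=1$ and $u_j\le(1-|x|/d_j)^{-m}$ in $B_{d_j}$. By Lemma \ref{Hloc}, a subsequence converges to a solution with $0\le u\le1=u(0)$.

Letting $\mu\to1$ in Proposition \ref{grad} gives $U^{-1}(u(x))\le|x|$. So $u(x)\ge U(|x|)$ in $B_R$, with equality at the origin. The Hessian of $U(|x|)$ at the origin is $-\frac1n\mathrm{Id}$. The supersolution inequality then gives $-\frac kn+1\le0$, which contradicts $n>k$.
\end{proof}

\section{Appendix}

We now transfer Theorem \ref{teoloc} to the nonlocal equations with $s$ close to $1$.

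\begin{teo}\label{teolimit}
Let $k\ge3$, and let $\I$ be $\I_k^+$, $\JJ_k^+$ or, with $k=N$, $\I_N^-$. Then
\[
\liminf_{s\to1^-}p^*(\I)\ge\frac{k+2}{k-2}.
\]
For $\I=\JJ_k^+$ the limit exists and equals $\frac{k+2}{k-2}$.
\end{teo}

\begin{proof}
We use two facts from the proof of \cite[Lemma 6.1]{BGT}. First, $C_{k,s}=O(1-s)$. Second, for $\varphi\in C^2$ and fixed $\delta$, $\LL_{V,\delta}\varphi\to\sum_i\langle D^2\varphi\,\xi_i,\xi_i\rangle$ as $s\to1^-$, uniformly in $V$ and locally uniformly in $x$.

Suppose that the inequality fails. Then there are $s_j\to1$ and $p_j\to p<\frac{k+2}{k-2}$ for which \eqref{LE} has nontrivial solutions $u_j$. We have $p>1$, because $p_j>p_c$, $\bar\gamma<1$ and $\tilde\gamma\to N-2$ \cite[Lemma 6.2]{BGT}. By Lemma \ref{bounded} we may assume $0\le u_j\le1=u_j(0)$.

By \eqref{half}, homogeneity and the two facts above, for $s$ close to $1$ we have $\I_\nu v_{1/2}(z)\le-\frac1{32}|z|^{1/2-2s}$ whenever $\nu$ is within an angle $\frac\pi6$ of $z$. Repeat the proof of Theorem \ref{teoH} with $\phi=Mv_{1/2}$ and $\theta=\frac\pi6$, applied to $-u_j$ if $\I=\I_N^-$. Since $|\LL_V\psi|$ is bounded uniformly in $s$ and $V$, Lemma \ref{mirror} bounds $M$ independently of $j$. So the $u_j$ are uniformly $\frac12$-H\"older continuous. A subsequence converges locally uniformly to some $u\ge0$ with $u(0)=1$.

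Since $|\LL_V^\delta u_j|\le C_\delta(1-s_j)$, the viscosity inequalities pass to the limit, and $u$ solves \eqref{LEloc}. For $\I_N^-$ we use here that $\PP_N^-=\Delta=\PP_N^+$. This contradicts Theorem \ref{teoloc}. The last assertion follows from the upper bound in Theorem \ref{teoJ}.
\end{proof}

\begin{remark}
For fixed $\gamma\in(0,1)$ and $|x|=1$, one has $\I_k^+|x|^{-\gamma}\to\gamma(\gamma+2-k)$ as $s\to1^-$. This limit is negative when $k\ge3$. By \cite[Proposition 3.7]{BGT} it follows that $\bar\gamma\to1$ and $p_c(\I_k^+)\to3$ for $k\ge3$. (The limit $\bar\gamma\to0$ stated in the arXiv version of \cite[Lemma 6.2]{BGT} thus holds only for $k=2$.) Among the operators $\I_k^+$, Theorem \ref{teolimit} is therefore of interest for $k=3$, where it raises the limiting bound for nonexistence from $3$ to $5$.
\end{remark}

\end{document}
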